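\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\def\H{\mathcal H}
\def\Hs{\mathcal H_{\rm s}}
\def\Hac{\mathcal H_{\rm ac}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\im}{Im}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{\Large\textbf{Convex functions on graphs and the singular subspace of adjacency operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the singular subspace of the adjacency operator on any graph of bounded degree
carrying a Lipschitz function which is convex, meaning that a double commutator is
non-negative. If no edge lies in a level set, the spectrum is purely absolutely continuous apart
from a possible eigenvalue $0$. M\u antoiu, Richard and Tiedra de Aldecoa required this double
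commutator to vanish. In that case we show that their other conditions on the function are
automatic, prove resolvent estimates with the optimal power of the velocity, and find the
optimal growth condition on the degrees. The XY model on every regular tree is covered. The main
tool is a second order Kato-Putnam theorem, derived from Calder\'on's commutator estimate.
\end{abstract}

\textbf{Key words and phrases:} adjacency operator, positive commutator, singular subspace,
limiting absorption principle, XY model.

\textbf{2020 Mathematics Subject Classification:} 05C63, 47A10, 47B47.

\section{Introduction}

Throughout, $(X,\sim)$ is a simple, countably infinite, locally finite graph, and $N(x)$ is the
set of neighbours of a vertex $x$. The \emph{adjacency operator} is given by
\[
(Hf)(x):=\sum_{y\in N(x)}f(y).
\]
It is bounded and selfadjoint in $\H:=\ell^2(X)$ as soon as $\deg(X):=\sup_x\#N(x)$ is finite.
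We look for geometric conditions that locate its singular subspace $\Hs(H):=\Hac(H)^\perp$.

With a function $\Phi:X\to\R$ we associate the \emph{velocity} $K:=i[H,\Phi]$ and the
\emph{acceleration} $C:=i[H,K]$. The matrix of the latter is
\begin{equation}\label{C}
C(x,y)=\sum_{z\in N(x)\cap N(y)}[2\Phi(z)-\Phi(x)-\Phi(y)].
\end{equation}
We call $\Phi$ \emph{affine} if $C=0$, \emph{convex} if the matrix $C$ is positive
semidefinite, and \emph{Lipschitz} if $\sup_{x\sim y}|\Phi(x)-\Phi(y)|<\infty$.

M\u antoiu, Richard and Tiedra de Aldecoa \cite{MRT} studied graphs of bounded degree with a
Lipschitz affine function, which they call \emph{semi-adapted}. They proved that $\ker(K)$
contains all eigenvectors of $H$. For \emph{adapted} functions, which also satisfy
\begin{equation}\label{full}
\sum_{z\in N(x)\cap N(y)}[\Phi(z)-\Phi(x)][\Phi(z)-\Phi(y)][2\Phi(z)-\Phi(x)-\Phi(y)]=0
\end{equation}
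for all $x,y$, they obtained $\Hs(H)\subset\ker(K)$ and a limiting absorption principle. Their
main theorem concerns \emph{admissible} graphs. These are the graphs with an affine
\emph{position function}, that is, an affine $\Phi:X\to\Z$ which changes by $\pm1$ along each
edge. For such graphs $\Hs(H)=\ker(H)$.

The method was carried over to convolution operators in \cite{MT}. An abstract theory, local in
energy, for operators which commute with all their conjugates $e^{-it\Phi}He^{it\Phi}$ is given
in \cite{RT12}. Mixing and decay estimates for admissible graphs are in \cite{T,RT22}. The
criterion of \cite[Remark 4.2(a)]{T} also gives a route to $\Hs(H)\subset\ker(K)$ for
semi-adapted functions. On graphs, all these works rely on the identity $C=0$. This excludes, for
example, the distance to the root of a binary tree. Such trees are treated by another commutator
method in \cite{GG}, and \cite[Remark 5.4]{MRT} asks for a common approach.

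We replace the identity by an inequality and drop \eqref{full}. The simplest form of the result
is the following.

\begin{Theorem}\label{first}
Let $\deg(X)<\infty$, and let $\Phi$ be a convex Lipschitz function with $\Phi(x)\ne\Phi(y)$
whenever $x\sim y$. Then $H$ is purely absolutely continuous on $\ker(H)^\perp$, and
\[
\ker(H)=\Big\{f\in\H:\sum_{y\sim x,\ \Phi(y)=r}f(y)=0\ \text{ for all }x\in X,\ r\in\R\Big\}.
\]
\end{Theorem}

For affine position functions this is \cite[Theorem 1.1]{MRT}. For convex position functions it
could also be deduced from Putnam's theorem on hyponormal operators \cite{Put} and rotation
invariance. The general case rests on an abstract theorem, proved in Section \ref{method}.

The complete results for bounded degree are stated in Section \ref{statement} and proved in
Section \ref{proofs}. In Section \ref{unbounded} we extend \cite[Theorem 1.1]{MRT} to unbounded
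degrees, under an optimal growth condition. Section \ref{examples} contains examples. They show
in particular that neither the Lipschitz condition nor the bound on the degree can be deleted
from Theorem \ref{first}. In Section \ref{xy} we prove that the XY model on a regular tree is
purely absolutely continuous off the vacuum.

\section{A second order Kato-Putnam theorem}\label{method}

In this section $H$ is a bounded selfadjoint operator in a Hilbert space $\H$, with spectral
measure $E$. Scalar products are antilinear in the first argument. We use two classical results.
The first is the Kato-Putnam theorem \cite{Put}, \cite[Section XIII.7]{RS}.

\begin{Lemma}\label{KP}
Let $B$ be bounded and selfadjoint, with $C:=i[H,B]\ge0$. Then
$\int_\R\|C^{1/2}e^{-isH}f\|^2ds\le2\|B\|\,\|f\|^2$ for all $f\in\H$, and $C\H\subset\Hac(H)$.
\end{Lemma}

Indeed, the integrand is the derivative of $\<e^{-isH}f,Be^{-isH}f\>$. Hence the spectral
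measure of $Cf$ has a square integrable Fourier transform.

The second is Calder\'on's theorem \cite{Cal}: for $\varphi\in C_c^\infty(\R)$, the commutator
of $\varphi$ with $|\frac d{d\lambda}|$ has norm at most $c\|\varphi'\|_\infty$ in $L^2(\R)$,
with $c$ an absolute constant. Write $\varphi(\lambda)=\int\hat\varphi(t)e^{it\lambda}dt$. After
a Fourier transformation, the theorem says that the operator $T_\varphi$ with kernel
$(|s|-|r|)\hat\varphi(s-r)$ satisfies
\begin{equation}\label{Cal}
\|T_\varphi\|\le c\|\varphi'\|_\infty .
\end{equation}
The same bound holds in $L^2(\R;\H)$, as one sees by expanding in an orthonormal basis.

Now let $\Phi$ be a selfadjoint operator in $\H$ and set $H(t):=e^{-it\Phi}He^{it\Phi}$. We
assume that this map is strongly $C^1$. Then $H$ is a bounded operator in the domain $D(\Phi)$
with its graph norm, and $K:=H'(0)$ equals $i[H,\Phi]$ there \cite[Chapters 5, 6]{ABG}.

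\begin{Theorem}\label{abstract}
Assume that $C:=i[H,K]\ge0$.
\begin{enumerate}
\item[(a)] One has $\Hs(H)\subset\ker(K)$.
\item[(b)] If $t\mapsto H(t)$ is real analytic in norm, then $H(t)f=Hf$ for all $t\in\R$ and
$f\in\Hs(H)$.
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of (a)]
Fix $f,g\in D(\Phi)$. By Lemma \ref{KP}, the functions $F(s):=C^{1/2}e^{-isH}f$ and
$G(s):=C^{1/2}e^{-isH}g$ belong to $L^2(\R;\H)$. For $t\in\R$ put
$k(s):=\<f,e^{isH}Ke^{i(t-s)H}g\>$. Then
\[
\int_0^tk(s)\,ds=\<f,[e^{itH},\Phi]g\>,\qquad k'(s)=\<F(s),G(s-t)\>.
\]
An integration by parts gives $t[k(0)+k(t)]=2\int_0^tk\,ds+\int_0^t(2s-t)k'\,ds$. We multiply
this by $i\hat\varphi(t)$, with $\varphi\in C_c^\infty(\R)$, and integrate over $t$:
\begin{equation}\label{key}
\<f,(K\varphi'(H)+\varphi'(H)K)g\>
=2i\<f,\varphi(H)\Phi g\>-2i\<\Phi f,\varphi(H)g\>+iR_\varphi(F,G).
\end{equation}
With the variable $r=s-t$, the last term is
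\[
R_\varphi(F,G)=\iint_{sr<0}(|s|-|r|)\,\hat\varphi(s-r)\,\<F(s),G(r)\>\,ds\,dr .
\]
Here $t>0$ gives the quadrant $s>0>r$, where $2s-t=|s|-|r|$. The values $t<0$ give the opposite
quadrant, where both $2s-t$ and the orientation of $\int_0^t$ change sign. The integral
converges absolutely, since its kernel is dominated by the integrable function $|t\hat\varphi(t)|$
evaluated at $s-r$. If $1_\pm$ are the indicators of the half-lines, then
$R_\varphi(F,G)=\<1_+F,T_\varphi1_-G\>+\<1_-F,T_\varphi1_+G\>$. Thus \eqref{Cal} yields
\begin{equation}\label{Rbound}
|R_\varphi(F,G)|\le c\|\varphi'\|_\infty\|F\|\,\|G\|\qquad\text{for all }F,G\in L^2(\R;\H).
\end{equation}

Let $Z\subset\R$ be compact and of Lebesgue measure zero. Choose smooth functions
$0\le\eta_n\le1$, supported in a fixed bounded interval, which converge pointwise to $1_Z$. Fix
$\chi\in C_c^\infty(\R)$ equal to $1$ near the spectrum of $H$, and set
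$\varphi_n(\lambda):=\chi(\lambda)\int_{-\infty}^\lambda\eta_n$. Since $\|\eta_n\|_1\to0$, both
$\varphi_n$ and $\hat\varphi_n$ tend to $0$ uniformly. Moreover
$\sup_n\|\varphi_n'\|_\infty<\infty$, and $\varphi_n'(H)=\eta_n(H)\to E(Z)$ strongly.

It follows that $R_{\varphi_n}(F,G)\to0$ for compactly supported $F,G$, and then for all $F,G$ by
\eqref{Rbound}. So the right-hand side of \eqref{key} tends to $0$, and $KE(Z)+E(Z)K=0$.
Multiplying by $E(Z)$ gives first $E(Z)KE(Z)=0$ and then $KE(Z)=0$. The ranges of these
projections $E(Z)$ span a dense subspace of $\Hs(H)$.
\end{proof}

In the analytic case we write $H_k:=H^{(k)}(0)$, so that $H^{(k)}(t)=e^{-it\Phi}H_ke^{it\Phi}$.
The operators $t^{-1}[H_k,e^{it\Phi}]$ converge strongly to $H_{k+1}$ as $t\to0$. This gives the
usual virial argument: for any orthogonal projection $Q$,
\begin{equation}\label{virial}
H_kQ=0\quad\Longrightarrow\quad QH_{k+1}Q=0 .
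\end{equation}

\begin{proof}[Proof of (b)]
Let $P$ be the projection onto $\Hs(H)$. It suffices to show that $H_kP=0$ for all $k\ge1$. The
case $k=1$ is (a). Assume that $H_1P=\dots=H_kP=0$, and put $V(t):=H(t)-H$. As $t\to0$ one has,
in norm,
\[
V(t)=O(t),\qquad V(t)P=O(t^{k+1}),\qquad V'(t)P=\tfrac{t^k}{k!}H_{k+1}P+O(t^{k+1}).
\]
Consider the non-negative operator
\[
C(t):=e^{-it\Phi}Ce^{it\Phi}=i[H,V'(t)]+i[V(t),V'(t)].
\]
Since $P$ commutes with $H$, the estimates above give
\begin{align}
PC(t)P&=\sum_{m=0}^{2k}\frac{t^m}{m!}\,i[H,PH_{m+1}P]+O(t^{2k+1}),\label{PCP}\\
C(t)P&=\frac{t^k}{k!}\,i[H,H_{k+1}P]+O(t^{k+1}).\label{CP}
\end{align}

Suppose that some coefficient in the sum \eqref{PCP} is non-zero. The first such coefficient is
non-negative, because $PC(t)P\ge0$. By Lemma \ref{KP} its range lies in $\Hac(H)$. Its range also
lies in $P\H$, a contradiction. Therefore
\[
\|C(t)P\|^2\le\|C\|\,\|PC(t)P\|=O(|t|^{2k+1}).
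\]
Comparing with \eqref{CP}, we see that $H_{k+1}P$ commutes with $H$, hence with $P$. So
$H_{k+1}P=PH_{k+1}P$, and this vanishes by \eqref{virial}.
\end{proof}

\section{Statement of the main results}\label{statement}

We return to graphs, and assume $\deg(X)<\infty$ in this section and the next. Given $\Phi$ and
$a\in\R$, define the bounded operator
\[
(U_af)(x):=\sum_{y\sim x,\ \Phi(y)-\Phi(x)=a}f(y).
\]
One has $U_a^*=U_{-a}$, and, entry by entry, $H=\sum_aU_a$ and $K=\sum_aiaU_a$. The operator
$U_0$ is the adjacency operator of the graph formed by the edges inside the level sets of $\Phi$.
We set
\[
\mathcal N:=\{f\in\H:U_aU_0^nf=0\text{ for all }a\ne0\text{ and }n\ge0\}.
\]

\begin{Theorem}\label{main}
Let $\Phi$ be convex and Lipschitz. Then $\mathcal N$ reduces $H$ and $U_0$, these operators
coincide on $\mathcal N$, and
\[
\Hs(H)=\mathcal N\cap\Hs(U_0).
\]
In particular $\Hs(H)\subset\ker(K)$. If the level sets of $\Phi$ have finite connected
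components, then $H$ has no singular continuous spectrum.
\end{Theorem}

Theorem \ref{first} is the case $U_0=0$. Theorem \ref{main} also contains
\cite[Theorems 3.2 and 3.3(b)]{MRT}.

Affine functions turn out to be rigid. On a connected graph, the notions of affine, semi-adapted
and adapted function coincide.

\begin{Theorem}\label{rigid}
Let $X$ be connected and let $\Phi$ be affine, with no condition on its growth.
\begin{enumerate}
\item[(a)] The finite set $\mathcal A:=\{\Phi(y)-\Phi(x):y\sim x\}$ does not depend on $x$. In
particular $\Phi$ is Lipschitz.
\item[(b)] The operators $U_a$ commute with each other, and \eqref{full} holds.
\item[(c)] One has $\ker(K)=\bigcap_{a\ne0}\ker(U_a)=\mathcal N$.
\end{enumerate}
\end{Theorem}

This structure leads to sharp resolvent estimates. For $m\in\Z$, let $\Pi_m$ be the
multiplication by the indicator of $\{m\le\Phi<m+1\}$.

\begin{Theorem}\label{lap}
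Let $X$ be connected and let $\Phi$ be affine. The following operators are bounded uniformly in
$m,n\in\Z$ and $z\in\C\setminus\R$:
\begin{enumerate}
\item[(a)] $\Pi_m|K|^\alpha(H-z)^{-1}|K|^\alpha\Pi_n$, for each fixed $\alpha>1/2$;
\item[(b)] $\Pi_m|K|^{1/2}\im\big[(H-z)^{-1}\big]|K|^{1/2}\Pi_n$.
\end{enumerate}
For $X=\Z$ and $\Phi(x)=x$, (a) fails when $0\le\alpha\le1/2$, and (b) fails if the exponent
$1/2$ is lowered.
\end{Theorem}

Summing over $m$ and $n$, one may replace $\Pi_m$ and $\Pi_n$ by $(1+\Phi^2)^{-s/2}$ for any
$s>1/2$. By Kato's criterion \cite[Theorem XIII.25]{RS}, the operator
$(1+\Phi^2)^{-s/2}|K|^{1/2}$ is therefore globally $H$-smooth. The spaces used in
\cite[Theorem 3.3(a)]{MRT} lie in the range of $K$, which corresponds to $\alpha=1$. The
estimates of \cite{RT12} hold only away from a set of critical energies. We do not obtain
resolvent estimates of this kind for general convex functions.

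\section{Proofs of the main results}\label{proofs}

If $\Phi$ is Lipschitz with constant $\ell$, the Schur test shows that
\begin{equation}\label{Ht}
(H(t)f)(x)=\sum_{y\sim x}e^{it[\Phi(y)-\Phi(x)]}f(y)
\end{equation}
is an entire function of $t$, with $\|H_k\|\le\deg(X)\ell^k$. Thus Section \ref{method} applies.
The exponentials $t\mapsto e^{ita}$ are linearly independent, and the sum in \eqref{Ht} is
finite. Hence
\begin{equation}\label{equiv}
H(t)f=Hf\ \text{ for all }t\quad\Longleftrightarrow\quad U_af=0\ \text{ for all }a\ne0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The subspace $\mathcal N$ is closed and invariant under $U_0$, and $H=U_0$ on it. So it reduces
both operators, and each of its elements has the same spectral measure for $H$ and for $U_0$. It
remains to prove that $\Hs(H)\subset\mathcal N$.

Let $f\in\Hs(H)$. By Theorem \ref{abstract}(b) and \eqref{equiv}, $U_af=0$ for $a\ne0$. Then
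$U_0f=Hf$ belongs to $\Hs(H)$ again, and by iteration $f\in\mathcal N$. Finally, if the level
sets have finite components, then $U_0$ is a direct sum of finite matrices and has pure point
spectrum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
(i) We first show that $\Phi$ is Lipschitz. Let $W(x,y):=[\Phi(x)-\Phi(y)]^2$ if $x\sim y$, and
$W(x,y):=0$ otherwise. Then $(WH-HW)(x,y)=[\Phi(y)-\Phi(x)]\,C(x,y)=0$. Put
$w(x):=\max_yW(x,y)$. Given $y$, choose $y'\sim y$ with $W(y',y)=w(y)$. All matrix entries being
non-negative, we get
\begin{align*}
w(y)H^n(x,y)&\le w(y)H^{n+1}(x,y')\le(H^{n+1}W)(x,y)\\
&=(WH^{n+1})(x,y)\le w(x)H^{n+2}(x,y).
\end{align*}
Take for $n$ the distance from $x$ to $y$, so that $H^n(x,y)\ge1$, and iterate $k$ times. This
gives $w(y)^k\le w(x)^k\deg(X)^{n+2k}$. Letting $k\to\infty$ we obtain
$w(y)\le\deg(X)^2w(x)$ for all $x,y$.

(ii) Next we show that $[H,H_k]=0$ for all $k\ge1$. The argument is of Kleinecke-Shirokov type;
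compare Campbell's theorem \cite{Cam} on analytic selfadjoint functions commuting with their
integral. The case $k=1$ is the hypothesis. If $[H,H_k]=0$, then $[H(t),H^{(k)}(t)]=0$ for all
$t$. Differentiating, we find that $Y:=i[H,H_{k+1}]$ equals $-i[H_1,H_k]$, and so commutes with
$H$. Thus $e^{isH}H_{k+1}e^{-isH}=H_{k+1}+sY$. The left-hand side is bounded in $s$, so $Y=0$.

By analyticity $[H,H(t)]=0$, and by conjugation $[H(s),H(t)]=0$ for all $s,t$. Identifying the
coefficients of $e^{i(as+bt)}$ in each matrix entry gives $U_aU_b=U_bU_a$. This means that the
values of $\Phi$ on $N(x)\cap N(y)$, counted with multiplicity, are invariant under the
reflection $r\mapsto\Phi(x)+\Phi(y)-r$. The summand in \eqref{full} is odd under this reflection,
and (b) follows.

(iii) Let $x'\sim x\sim y$, with $\Phi(x)-\Phi(x')=b$ and $\Phi(y)-\Phi(x)=a$. Then
$(U_aU_b)(x',y)=(U_bU_a)(x',y)>0$, so the increment $a$ also occurs at $x'$. Since $X$ is
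connected, this proves (a).

(iv) Let $Q$ be the projection onto $\ker(K)$. Each $H_k$ commutes with $K$, hence with $Q$. By
\eqref{virial} and induction, $H_kQ=0$ for all $k\ge1$. Now \eqref{equiv} gives
$\ker(K)\subset\bigcap_{a\ne0}\ker(U_a)$, and the converse is clear. By (b) this subspace is
invariant under $U_0$, so it equals $\mathcal N$.
\end{proof}

For Theorem \ref{lap} we need a variant of Landau's lemma on logarithmic derivatives. Let
$\mathcal V$ be the finite-dimensional space spanned by $1$ and the functions $e^{iat}$,
$a\in\mathcal A$.

\begin{Lemma}\label{landau}
There is a constant $M$ with the following property. If $F\in\mathcal V$ has no real zero and
$j\in\Z$, there are $\zeta_1,\dots,\zeta_p\in\C\setminus\R$, with $0\le p\le M$, such that
\[
\Big|\frac{F'(t)}{F(t)}-\sum_{l=1}^p\frac1{t-\zeta_l}\Big|\le M\qquad\text{for }t\in[j-1,j+1].
\]
\end{Lemma}

\begin{proof}
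The space $\mathcal V$ is translation invariant, so we may take $j=0$ and $F$ in the unit sphere
of $\mathcal V$. For any $F_0$ in this sphere choose $R\in(2,3)$ such that $F_0\ne0$ on
$|\zeta|=R$. For $F$ near $F_0$, the function $F'/F$ is uniformly bounded on this circle, and the
number of zeros $\zeta_l$ of $F$ inside it is constant. By the residue theorem, the difference to
be estimated equals $\frac1{2\pi i}\oint_{|\zeta|=R}\frac{F'(\zeta)}{F(\zeta)}\frac{d\zeta}{\zeta-t}$.
Compactness of the sphere concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lap}]
(i) We reduce the problem to scalar integrals by averaging over $t$. By Theorem \ref{rigid}, the
$U_a$ generate a commutative unital $C^*$-algebra. For each of its characters $\omega$, the
function $h_\omega(t):=\omega(H(t))$ belongs to $\mathcal V$, is real on $\R$, and satisfies
$|h_\omega^{(k)}|\le\|H_k\|$ there.

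Let $\psi$ be continuous on $\R^2$ and set $B:=\psi(H,K)$. Then
$B(t):=e^{-it\Phi}Be^{it\Phi}=\psi(H(t),H'(t))$ belongs to the algebra. Choose a Schwartz
function $v$ with $\int v(t)e^{itu}dt=1$ for $|u|\le1$. Comparing matrix entries, one finds
\[
\Pi_mB\Pi_n=\Pi_m\Big(\int v(t)e^{i(m-n)t}B(t)\,dt\Big)\Pi_n .
\]
Write $v=\sum_jv_j$, with $v_j$ supported in $[j-1,j+1]$ and $\sum_j\|v_j\|_{C^1}<\infty$. The
Gelfand transform being isometric, we have
\begin{equation}\label{transfer}
\|\Pi_mB\Pi_n\|\le\sup_\omega\sum_j\Big|\int v_j(t)e^{i(m-n)t}\,
\psi\big(h_\omega(t),h_\omega'(t)\big)\,dt\Big|.
\end{equation}
Below we apply Lemma \ref{landau} to $F:=h_\omega-z$, which has no real zero.

(ii) In case (b) one has $|\psi(h_\omega,h'_\omega)|=|\im(F'/F)|$. On $[j-1,j+1]$ this is at most
$M+\sum_l|\im\zeta_l|\,|t-\zeta_l|^{-2}$. So the $j$-th term of \eqref{transfer} is at most
$(2+\pi)M\|v_j\|_\infty$.

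(iii) In case (a) one has $\psi(h_\omega,h'_\omega)=\theta F'/F$, where
$\theta:=\mathrm{sgn}(h_\omega')|h_\omega'|^{2\alpha-1}$. The function $\theta$ is bounded and
H\"older continuous of order $\beta:=\min(1,2\alpha-1)>0$, uniformly in $\omega$. After a
translation, it is therefore enough to prove that
\[
\Big|\int\frac{u(t)e^{ikt}}{t-\xi-i\varepsilon}\,dt\Big|\le c_\beta\|u\|_{C^\beta}
\qquad(k,\xi\in\R,\ \varepsilon\ne0)
\]
for $u$ supported in $[-1,1]$. This is clear if $|\xi|\ge2$. Otherwise we integrate over
$[\xi-3,\xi+3]$ and write $u(t)=[u(t)-u(\xi)]+u(\xi)$. The first part is controlled by H\"older
continuity. The second leads to
\[
\int_{-3}^3\frac{e^{iks}}{s-i\varepsilon}\,ds
=2i\int_0^3\frac{\sin ks}s\,\frac{s^2}{s^2+\varepsilon^2}\,ds
+i\int_{-3}^3\frac{\varepsilon\cos ks}{s^2+\varepsilon^2}\,ds .
\]
The first integral on the right is uniformly bounded by the second mean value theorem. The last
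one is at most $\pi$ in modulus.

(iv) On $\Z$ one has $K^2=4-H^2$, so that
\[
\<\delta_0,|K|^{2\alpha}(H-z)^{-1}\delta_0\>
=\frac1\pi\int_{-2}^2\frac{(4-\lambda^2)^{\alpha-1/2}}{\lambda-z}\,d\lambda .
\]
This is unbounded near $z=2$ if $\alpha\le1/2$. Its imaginary part is unbounded if $\alpha<1/2$.
\end{proof}

\section{Graphs of unbounded degree}\label{unbounded}

Let $X$ be connected and locally finite. Fix a vertex $o$, and let $d_n$ be the largest degree in
the ball $B_n$ of radius $n$ around $o$. The matrices $H$ and $K$ act on all functions on $X$, and
they preserve the space $C_c$ of finitely supported functions.

For a position function we write $U:=U_{-1}$ and $U^*:=U_1$. The neighbours of $x$ on the next
level are its \emph{sons}, and those on the previous level are its \emph{fathers}. One has
\begin{equation}\label{hypo}
H=U+U^*,\qquad K=i(U^*-U),\qquad C=2(U^*U-UU^*).
\end{equation}

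\begin{Theorem}\label{growth}
\begin{enumerate}
\item[(a)] Assume that $\sum_n1/d_n=\infty$. Then $H$ is essentially selfadjoint on $C_c$, and
$Kf=0$ for every affine function $\Phi$ and every $f\in\Hs(\overline H)$. If $X$ is admissible,
then
\[
\Hs(\overline H)=\ker(\overline H)=\{f\in\H:Uf=U^*f=0\}.
\]
\item[(b)] Let $\sigma_n\ge4$ be any non-decreasing sequence with $\sum_n1/\sigma_n<\infty$.
There is a connected admissible graph with $d_n\le\sigma_n$ on which every real number is an
eigenvalue of some selfadjoint extension of $H|_{C_c}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) If $g$ is supported in $B_r$, the Schur test gives $\|H^ng\|\le M_n\|g\|$, with
$M_n:=d_{r+1}\cdots d_{r+n}$. Since $M_n^{1/n}\le d_{r+n}$, one has
$\sum_n\|H^ng\|^{-1/n}=\infty$. By Nussbaum's theorem \cite{Nus}, a symmetric operator with a
dense set of such vectors is essentially selfadjoint.

For $f,g\in C_c$ consider the smooth function
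\[
w(t):=\<f,e^{it\overline H}\Phi g\>-\<\Phi f,e^{it\overline H}g\>-t\<f,e^{it\overline H}Kg\>.
\]
Since $[H,K]=0$, we have $i[H^n,\Phi]=nH^{n-1}K$ on $C_c$. So all derivatives of $w$ vanish at
$0$. Choose $r$ such that $g$ and $Kg$ are supported in $B_r$. Then $|w^{(n)}|\le c\,2^nM_n$ on
each bounded interval, with $c$ independent of $n$. The sequence $M_n$ is logarithmically convex
and $\sum_nM_{n-1}/M_n=\infty$. By the Denjoy-Carleman theorem \cite[Theorem 1.3.8]{Hor}, these
properties force $w=0$.

Taking $f=Kg$, we get $\<Kg,e^{it\overline H}Kg\>=O(|t|^{-1})$. This function is square
integrable, so $Kg\in\Hac(\overline H)$, as in \cite[Remark 4.2(a)]{T}. Thus $\Hs(\overline H)$
is orthogonal to $KC_c$, which is the first assertion.

For a position function set $J:=e^{i\pi\Phi/2}$. As matrices, $K=J^{-1}HJ$ and $HJ^2=-J^2H$. Let
$f\in\Hs(\overline H)$. Then $Kf=0$, so $HJf=0$. Since $\overline H$ is the adjoint of
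$H|_{C_c}$, this means that $Jf\in\ker(\overline H)\subset\Hs(\overline H)$. Hence $KJf=0$, that
is, $Hf=0$. By \eqref{hypo}, $Uf=U^*f=0$. The reverse inclusions are clear.

(b) We use antitrees, which are known to give adjacency operators that are not essentially
selfadjoint \cite{GS}. Put $s_0:=1$ and $s_{n+1}:=\lfloor\sigma_n/4\rfloor$. Let $Y$ be the union
of disjoint sets $Y_n$, $n\ge0$, of cardinality $s_n$, with all of $Y_n$ joined to all of
$Y_{n+1}$. Let $X$ consist of the pairs $(j,y)\in\Z\times Y$ with $y\in Y_n$ and $j+n$ even. Join
$(j,y)$ to $(j\pm1,y')$ whenever $y\sim y'$.

The graph $X$ is connected, and $\Phi(j,y):=j$ is a position function. Two vertices $(j,y)$ and
$(j,y')$ have $\#[N(y)\cap N(y')]$ common sons and equally many common fathers, so $X$ is
admissible. For $o\in\{0\}\times Y_0$ one has $d_n\le4s_{n+1}\le\sigma_n$.

For $\mu\in\R$ define $v_{-1}:=0$, $v_0:=1$ and $v_{n+1}:=\mu v_n/s_n-v_{n-1}$. Then
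$|v_n|\le\prod_l(1+|\mu|/s_l)<\infty$. The function $u_\mu$ equal to $v_n/s_n$ on $Y_n$ satisfies
$\sum_{y'\sim y}u_\mu(y')=\mu u_\mu(y)$. Its squared norm $\sum_nv_n^2/s_n$ is locally bounded in
$\mu$. Given $\lambda\in\R$, set
\[
f(j,y):=\int_{-1}^1e^{ij\vartheta}\,u_{\lambda/(2\cos\vartheta)}(y)\,d\vartheta .
\]
This function is real, belongs to $\H$ by Parseval's identity, and satisfies $f(o)=2$ and
$Hf=\lambda f$. The restriction of $H$ to $C_c+\C f$ is symmetric and commutes with complex
conjugation. It therefore has a selfadjoint extension.
\end{proof}

So the condition in (a) is optimal among conditions on the growth of $d_n$. We do not know
whether it can be replaced by the essential selfadjointness of $H$.

\section{Examples}\label{examples}

\paragraph{Trees.}
Take a rooted tree of bounded degree in which every vertex has at least as many sons as its
father, and let $\Phi$ be the distance to the root. Then $U^*U$ is the multiplication by the
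number of sons, and $UU^*$ is dominated by the multiplication by the number of sons of the father.
So $\Phi$ is convex by \eqref{hypo}; see \cite[Theorem 5.1.2]{JJS} for the exact criterion. Since
$U$ is injective, $H$ is purely absolutely continuous. No symmetry of the tree is needed.

\paragraph{A graph without position function.}
Orient the regular tree of degree $q+1\ge3$ so that each vertex has one father and $q$ sons. Let
$\Phi$ and $U$ be the corresponding position function and shift. Now join each vertex to its
grandfather as well, which creates triangles. The new adjacency operator is
$U+U^2+U^*+U^{*2}$. With the isometry $S:=q^{-1/2}U$ and the projection $Q:=1-SS^*$, one finds
\begin{align*}
C&=2qQ+3q^{3/2}(SQ+QS^*)+4q^2(Q+SQS^*)\\
&=\big(2qS+\tfrac32\sqrt q\big)Q\big(2qS^*+\tfrac32\sqrt q\big)+\big(4q^2-\tfrac q4\big)Q\ge0 .
\end{align*}
Thus $\Phi$ is convex and not affine, and Theorem \ref{first} applies.

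\paragraph{Products.}
Convexity is preserved by the $D$-products of \cite[Section 7]{MRT}. Their adjacency operator is
$p(A_1,\dots,A_n)$, where the $A_j$ are the adjacency operators of the factors and $p$ is a real
polynomial of degree at most one in each variable. Let $\Phi_j$ be convex on the $j$-th factor,
with velocity $K_j$ and acceleration $C_j$, and let $\Phi:=\sum_j\Phi_j$. The operator
$p_j:=(\partial_jp)(A_1,\dots,A_n)$ does not involve the $j$-th factor. Hence $K=\sum_jp_jK_j$
and $C=\sum_jp_j^2C_j\ge0$.

\paragraph{Young's lattice.}
On the graph $\mathbb Y$ of integer partitions, with $\Phi(\lambda)=|\lambda|$, one has
$U^*U-UU^*=1$ \cite{Sta}, and $d_n=O(\sqrt n)$. The cartesian square of $\mathbb Y$, with the
position function $|\lambda|-|\mu|$, is therefore admissible. Its degrees are unbounded, and
Theorem \ref{growth}(a) applies. On the cartesian cube, $|\lambda|+|\mu|-2|\nu|$ is affine. Its
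increments at the triple of empty partitions are $1,1,-2$, so \eqref{full} fails there for $x=y$.
Thus Theorem \ref{rigid} needs bounded degrees.

\paragraph{Theorem \ref{first} needs the Lipschitz condition.}
Glue three half-lines at a vertex $o$, write $|x|$ for the distance to $o$, and let
$\Phi(x):=5^{|x|}$. Then $C(o,o)=24$, and $C(x,x)=32\cdot5^{|x|-1}$ for $x\ne o$. The non-zero
off-diagonal entries are $-8$ between two neighbours of $o$, and $-16\cdot5^{|x|}$ between $x$
and a vertex two steps further out. The positive function $p(x):=5^{-|x|/2}$ satisfies $Cp\ge0$.
As the off-diagonal entries are non-positive, the weighted Schur test shows that $\Phi$ is
convex. Yet $x\mapsto2^{-|x|/2}$ is an eigenvector of $H$ with eigenvalue $3/\sqrt2$.

\paragraph{Theorem \ref{first} needs bounded degrees.}
Consider the rooted tree whose vertices in generation $n$ have $c_n$ sons, with $c_0=1$ and
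$c_{2k-1}=c_{2k}=(k+1)^2$. The generation is a convex position function, as in the first example.
Since $\sqrt{c_n}=O(n)$, each $g\in C_c$ satisfies $\|H^ng\|\le b^nn!\,\|g\|$ for some $b$, so
$H$ is essentially selfadjoint. Let $e_n$ be the normalised indicator of generation $n$, so that
$Ue_n=\sqrt{c_n}\,e_{n+1}$. The vector $f:=\sum_{k\ge0}(-1)^k(k+1)^{-1}e_{2k}$ satisfies $Hf=0$,
while $Uf\ne0$ and $Kf\ne0$.

\section{The XY model on regular trees}\label{xy}

For a graph $T$, let $\F_N(T)$ be the set of $N$-element subsets of $T$. Two subsets are adjacent
if their symmetric difference is an edge of $T$. On the sector with $N$ spins up, the XY
Hamiltonian on $T$ is a multiple of the adjacency operator of $\F_N(T)$.

In \cite[Section 8]{MRT} the graph $\F_N(\Z)$ is shown to be admissible, and the triviality of
the kernel is left open for $N>4$. That point can be settled with the free fermion representation
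\cite{LSM}. On a branching tree this representation is not available, but convexity holds.

\begin{Theorem}\label{thmxy}
Let $T$ be the regular tree of degree $q+1\ge2$. For every $N\ge1$, the adjacency operator of
$\F_N(T)$ is purely absolutely continuous.
\end{Theorem}

\begin{proof}
(i) Choose an end $\xi$ of $T$. Call father of $x$ its neighbour in the direction of $\xi$, and
call sons its $q$ other neighbours. Let $\Phi_T$ be a corresponding position function. Then
$\Phi(\alpha):=\sum_{x\in\alpha}\Phi_T(x)$ is a position function on $\F_N(T)$, and
$\deg(\F_N(T))\le N(q+1)$. We show that $\Phi$ is convex.

Let $b_x$ be the operator which removes $x$ from a finite subset of $T$ containing $x$, and gives
$0$ on the other subsets. Put $n_x:=b_x^*b_x$, so that $b_xb_x^*=1-n_x$. Operators at different
vertices commute. Let $S_x:=\sum_yb_y$ and $m_x:=\sum_yn_y$, both sums running over the sons of
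$x$. Then
\[
U=\sum_xb_xS_x^*,\qquad S_xS_x^*=S_x^*S_x+q-2m_x,\qquad\sum_xn_x=\sum_xm_x .
\]
The last identity holds because each vertex has exactly one father. For $x\ne x'$ the operators
$b_x^*S_x$ and $b_{x'}S_{x'}^*$ commute: at a common vertex, both contain $b$ or both contain
$b^*$. Consequently, on finitely supported functions,
\begin{align*}
U^*U-UU^*&=\sum_x\big[n_xS_xS_x^*-(1-n_x)S_x^*S_x\big]\\
&=\sum_x\big[n_x\big(S_x^*S_x+(q-2)m_x\big)+(1-n_x)\big(qm_x-S_x^*S_x\big)\big].
\end{align*}
The Cauchy-Schwarz inequality gives $S_x^*S_x\le qm_x$. So every term is non-negative if $q\ge2$.
If $q=1$, then $S_x^*S_x=m_x$ and every term vanishes. By \eqref{hypo}, $\Phi$ is convex.

(ii) Let $f\in\Hs(H)$. By Theorem \ref{first}, $U_\xi f=0$ for every end $\xi$, where $U_\xi$ is
the operator $U$ associated with $\xi$. Let $\gamma\simeq\Z$ be a two-sided geodesic with ends
$\xi$ and $\xi'$. The two orientations of $T$ are opposite on the edges of $\gamma$ and agree
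elsewhere. Hence $U_\xi-U_{\xi'}=U_\gamma-U_\gamma^*$, where $U_\gamma$ moves one particle by one
step along $\gamma$, away from $\xi$. This operator acts on the first factors in
\[
\ell^2(\F_N(T))=\bigoplus_{k=0}^N\ell^2(\F_k(\gamma))\otimes\ell^2(\F_{N-k}(T\setminus\gamma)).
\]

Identify $\ell^2(\F_k(\gamma))$ with the antisymmetric functions in $\ell^2(\Z^k)$, by
restriction to $x_1<\dots<x_k$, as in \cite{LSM}. These functions vanish on the diagonals, so
$U_\gamma$ becomes the sum of the $k$ coordinate shifts. After a Fourier transformation,
$U_\gamma-U_\gamma^*$ is the multiplication by $\pm2i\sum_{j=1}^k\sin p_j$, which is injective
for $k\ge1$. Thus $f$ vanishes on every subset which meets $\gamma$. Each vertex lies on such a
geodesic, so $f=0$.
\end{proof}

\end{document}
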